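\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bU}{\mathbf U}

\title{Recurrences at roots of unity, and application to Andrews' conjecture on linked partition ideals}
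\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews conjectured that the generating function of every linked partition ideal, by size and number of parts, is a multisum of Andrews--Gordon type. We disprove this conjecture. A difference condition gives a recurrence, and we show that a multisum forces this recurrence to be rigid at roots of unity. The partitions whose consecutive parts differ by at least $3$ and never by $5$ give a counterexample. More generally, when the differences are restricted to a cofinite semigroup, we determine exactly when the generating function is a combination of such multisums. Two further ideals show that the conjecture remains false if the multisums may have arbitrary parameters in $\C$, and even in $\C(q)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
A partition $\la$ is a finite non-increasing sequence of positive integers. We write $\#\la$ for its number of parts and $|\la|$ for their sum. To a set $\I$ of partitions we attach the series
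\[F_\I(x)=\sum_{\la\in\I}x^{\#\la}q^{|\la|}.\]
Take for instance the partitions whose parts differ by at least $2$. Those of size $9$ are
\[(9),\ (8,1),\ (7,2),\ (6,3),\ (5,3,1),\]
and, with $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, the generating function is $\sum_{n\ge0}x^nq^{n^2}/(q;q)_n$. At $x=1$ this is the sum side of the first Rogers--Ramanujan identity. Andrews \cite{A74a} found multiple series which play the same role for Gordon's theorem.

In the 1970s, Andrews \cite{A74b,A75} built a general theory of such sets; see also \cite[Chapter 8]{A76}. A \emph{partition ideal} is a set of partitions which is stable under the deletion of parts. Fix a modulus $m$ and cut the positive integers into consecutive blocks of length $m$. The parts of $\la$ in a given block, translated into $\{1,\dots,m\}$, form the \emph{pattern} of that block.

\begin{deff}
A partition ideal $\I$ is \emph{linked} if, for some $m$, the patterns of the first block range over a finite set $\mathcal B$, and each $\pi\in\mathcal B$ has a \emph{span} $h(\pi)\ge1$ and a \emph{linking set} $\mathcal B(\pi)\subset\mathcal B$ with the following property. The elements of $\I$ with first pattern $\pi$ are exactly those obtained by taking an element of $\I$ with first pattern in $\mathcal B(\pi)$, adding $mh(\pi)$ to all its parts, and adjoining the parts of $\pi$. For the empty pattern we require $h(\emptyset)=1$ and $\mathcal B(\emptyset)=\mathcal B$.
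\end{deff}

Andrews proved that $F_\I$ then satisfies a linear $q$-difference equation. The next conjecture goes back to this work. We state it in the form recorded by Chern and Li \cite{CL20} and by Chern \cite{C20}.

\begin{conj}[Andrews]\label{conj}
For every linked partition ideal $\I$,
\begin{equation}\label{eq:AG}
F_\I(x)=\sum_{\bn\in\N^r}\frac{(-1)^{L_1(\bn)}\,q^{Q(\bn)+L_2(\bn)}\,x^{L_3(\bn)}}{(q^{B_1};q^{A_1})_{n_1}\cdots(q^{B_r};q^{A_r})_{n_r}}
\end{equation}
for some positive integers $A_i,B_i$, linear forms $L_1,L_2,L_3$ and quadratic form $Q$.
\end{conj}

Series of this shape have since been found for many ideals, among them those of Capparelli and of Kanade and Russell \cite{Ku19,KR19,CL20,C20}. The search continues for related families such as cylindric partitions \cite{CNTW26,HLO26}. We know of no earlier counterexample to Conjecture \ref{conj}. The difficulty is that $r$ is unbounded, that the signs allow massive cancellation, and that $L_3$ may ignore some indices, so that a single coefficient of $F_\I$ may be an infinite sum.

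We describe our examples in terms of the work of Konan \cite{K20}, which extends a theorem of Keith and Xiong \cite{KX19}. A minimal difference condition is encoded there by an energy on colors. A partition is reduced to a \emph{flat} partition, in which every difference equals the energy and which is therefore just a word. Konan uses this reduction to obtain product formulas. We use it to compute the generating functions in Theorems \ref{thm:1} and \ref{thm:2}. Their recurrences can be examined at roots of unity, and there a multisum leaves very little freedom.

\subsection{Statement of Results}

\subsubsection{Multisums}
We shall exclude much more than \eqref{eq:AG}.

\begin{deff}
Let $\Gamma$ be a subgroup of $\C(q)^\times$ containing $-1$. A \emph{$\Gamma$-multisum} is a series
\begin{equation}\label{eq:multi}
\sum_{\bn\in\N^r}\frac{u_1^{n_1}\cdots u_r^{n_r}\,q^{Q(\bn)}\,x^{L(\bn)}}{(q^{A_1};q^{A_1})_{n_1}\cdots(q^{A_r};q^{A_r})_{n_r}}.
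\end{equation}
Here the \emph{parameters} $u_i$ lie in $\Gamma$, the $A_i$ are positive integers, $Q$ is an integer-valued polynomial of degree at most $2$, and $L$ is a linear form with coefficients in $\Z$. We require that the coefficient of each power of $x$ converges in $\C((q))$. A series is \emph{of type $\Gamma$} if it is a finite linear combination of $\Gamma$-multisums with coefficients in $\C(q)[x^{\pm1}]$.
\end{deff}

We will see in Section \ref{sec:multi} that every series \eqref{eq:AG} is of type $\{\pm1\}$. Numerators and Gaussian coefficients give nothing more.

\subsubsection{Three kinds of counterexamples}
Let $G$ be a set of positive integers which is closed under addition and has finite complement. Let $\I_G$ be the set of partitions with $\la_j-\la_{j+1}\in G$ for all consecutive parts, and define the polynomial
\[p_G(z)=(1-z)\sum_{g\in G}z^g.\]

\begin{theo}\label{thm:1}
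The set $\I_G$ is a linked partition ideal. Its generating function is of type $\{\pm1\}$ if and only if every non-zero root of $p_G$ is a root of unity.
\end{theo}

\begin{cor}\label{cor:main}
Conjecture \ref{conj} is false. It fails for the partitions whose consecutive parts differ by at least $3$ and never by $5$. Moreover, among the $2^f$ sets $G$ with $\Z_{>2f}\subset G\subset\Z_{>f}$, it holds for at most $e^{O(\sqrt f)}$.
\end{cor}

\begin{ex}
For $G=\{3,4,6,7,8,\dots\}$ we have $p_G(z)=z^3(1-z^2+z^3)$. The elements of $\I_G$ of size $12$ are
\[(12),\ (11,1),\ (10,2),\ (9,3),\ (8,4),\ (7,4,1).\]
\end{ex}

One might hope to save the conjecture by allowing complex parameters. This is not enough.

\begin{theo}\label{thm:2}
The partitions into distinct parts which never contain both $2k-1$ and $2k$ form a linked partition ideal whose generating function is not of type $\C^\times$.
\end{theo}

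This generating function is a single sum with parameter $1+q$. Our last result excludes such parameters as well. Take $m=25$ and the following patterns, each with the full linking set.
\begin{equation}\label{eq:patterns}
\begin{array}{c|c|c|c|c|c}
\text{pattern}&\emptyset&(i),\ 1\le i\le25&(26-i,i),\ 1\le i\le13&(13,13,13)&(13,13,13,13)\\\hline
\text{span}&1&1&2&3&3
\end{array}
\end{equation}
Thus $\mathcal K$ will denote the set of partitions in which every block has one of these patterns, and a block of span $h$ is followed by at least $h-1$ empty blocks.

\begin{theo}\label{thm:3}
The set $\mathcal K$ is a linked partition ideal whose generating function is not of type $\C(q)^\times$.
\end{theo}

Wilf and Zeilberger \cite{WZ92} showed that proper $q$-hypergeometric multisums satisfy linear recurrences. Theorem \ref{thm:3} shows that the converse fails for the class defined above. For ordinary hypergeometric sums, a result of this kind is due to Garoufalidis \cite{G09}.

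All three theorems follow from one criterion, Theorem \ref{thm:rigid}. The idea of testing an equation by its $N$-th iterate comes from Katz's proof of the monodromy theorem \cite{Ka70}, and in the $q$-setting from Di Vizio \cite{DV02}. The behavior of Nahm sums at roots of unity is studied in \cite{GSWZ24}. Cyclotomic conditions of the kind found in Theorem \ref{thm:1} are familiar for $A$-polynomials \cite{CCGLS94} and in the quantization of curves \cite{GS12}.

Section \ref{sec:setup} introduces flat partitions and states the criterion. In Section \ref{sec:appl} we assume the criterion and deduce Theorems \ref{thm:1} and \ref{thm:2}. We prove the criterion in Section \ref{sec:proof}. Section \ref{sec:higher} treats parts of higher degree and proves Theorem \ref{thm:3}, and Section \ref{sec:closing} lists what remains open.

\section{The setup}\label{sec:setup}

\subsection{Reduction of hypergeometric sums}\label{sec:multi}

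\begin{lem}\label{lem:euler}
Let $\Gamma,u_i,Q,L$ be as in \eqref{eq:multi}. Consider a convergent series
\[\sum_{\bn\in\N^r}u_1^{n_1}\cdots u_r^{n_r}\,q^{Q(\bn)}x^{L(\bn)}\prod_{s}(a_s;q^{A_s})_{\Lambda_s(\bn)}^{\pm1},\]
where the product is finite, each $A_s$ is a positive integer, each $a_s\in\Gamma q^\Z$ vanishes at $q=0$, and each $\Lambda_s$ is a linear form with coefficients in $\N$. Then this series is a $\Gamma$-multisum.
\end{lem}

\begin{proof}
Multiply and divide the general term by $\prod_i(q;q)_{n_i}$, and set these denominators aside. Write every other factor as $(a;p)_\Lambda=(a;p)_\infty/(ap^\Lambda;p)_\infty$ or its inverse. Then expand by Euler's identities
\[(z;p)_\infty=\sum_{k\ge0}\frac{(-z)^kp^{k(k-1)/2}}{(p;p)_k},\qquad\frac1{(z;p)_\infty}=\sum_{k\ge0}\frac{z^k}{(p;p)_k}.\]
The exponent of $q$ stays quadratic and the new parameters lie in $\Gamma$. The $k$-th term of each expansion has order at least $k$ in $q$, so the new series converges.
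\end{proof}

\begin{rem}
Since linear combinations are allowed, we may also cut the range of summation into finitely many pieces. If the exponent of $q$ in \eqref{eq:AG} is not always an integer, we cut the range into residue classes and discard the fractional powers, which must cancel. Hence Conjecture \ref{conj} implies that $F_\I$ is of type $\{\pm1\}$. Splitting off the small values of the indices removes the assumption that $a_s$ vanishes at $q=0$. Finally, the lattice points of a rational polyhedron containing no line form a finite disjoint union of translates of free monoids \cite{S82}. So sums over such ranges, for example sums involving Gaussian coefficients, are covered too.
\end{rem}

\subsection{Weighted words and flat partitions}
Fix $m\ge1$ and color each positive integer by its residue in $\{1,\dots,m\}$. We consider energies $\ep:\{1,\dots,m\}^2\to\Z_{>0}$ such that
\begin{equation}\label{eq:energy}
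\ep(c,d)\equiv c-d \pmod m,\qquad \ep(c,e)\le\ep(c,d)+\ep(d,e).
\end{equation}
Let $\I_\ep$ be the set of partitions satisfying $\la_j-\la_{j+1}\ge\ep(c_j,c_{j+1})$, where $c_j$ is the color of $\la_j$. Following \cite{K20}, we call $\la$ \emph{flat} if all these inequalities are equalities and the last part is at most $m$. A flat partition is determined by its word of colors. So the flat partitions with $n\ge1$ parts are generated by
\[f_n(q)=\sum_{c_1,\dots,c_n}q^{\,nc_n+\sum_{j<n}j\,\ep(c_j,c_{j+1})},\]
and we set $f_0=1$. The formula in the next statement is the decomposition used in \cite[Section 4.1]{K20}.

\begin{prop}\label{prop:flat}
The set $\I_\ep$ is a linked partition ideal, and
\[F_{\I_\ep}(x)=\sum_{n\ge0}\frac{f_n(q)}{(q^m;q^m)_n}\,x^n.\]
\end{prop}

\begin{proof}
By the second condition in \eqref{eq:energy}, the difference condition holds for consecutive parts if and only if it holds for all pairs of parts. Hence $\I_\ep$ is an ideal. Take as modulus a multiple of $m$ which is at least $\max\ep$. The parts are distinct, so there are finitely many patterns. Parts in non-adjacent blocks satisfy the condition automatically. So $\I_\ep$ is linked, with all spans equal to $1$.

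Given $\la\in\I_\ep$ with $n$ parts, subtract from it the flat partition with the same word. What remains is an arbitrary non-increasing sequence of $n$ non-negative multiples of $m$. This gives the formula.
\end{proof}

\subsection{Operators at roots of unity}
Fix a positive integer $m$, which need not be the modulus above. Let $y$ be the substitution $x\mapsto q^mx$, so that $yx=q^mxy$. An \emph{operator} is a polynomial in $y$ with coefficients in $\C[q^{\pm1},x^{\pm1}]$.

Let $N$ be an odd prime not dividing $m$, and let $\zeta$ be a primitive $N$-th root of unity. We write $P_\zeta$ for the specialization of an operator $P$ at $q=\zeta$. Let $\mathsf C$ be the cyclic permutation matrix of size $N$ and let $\mathsf D=\operatorname{diag}(\zeta^{mk})_{0\le k<N}$, so that $\mathsf{DC}=\zeta^m\mathsf{CD}$.

\begin{deff}
The \emph{norm} $\Nm_\zeta P$ is the determinant of the matrix obtained from $P_\zeta$ by the substitution $(x,y)\mapsto(x\mathsf C,y\mathsf D)$, where $x$ and $y$ are now commuting variables.
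\end{deff}

\begin{lem}\label{lem:norm}
The norm is multiplicative, and it is a Laurent polynomial in $X=x^N$ and $Y=y^N$. In these variables it has the same Newton polygon as $P_\zeta$. Its coefficient at a vertex is the $N$-th power of the corresponding coefficient of $P_\zeta$.
\end{lem}

\begin{proof}
The substitution is a ring homomorphism. Conjugation by $\mathsf D$, respectively $\mathsf C$, multiplies $x$, respectively $y$, by a primitive $N$-th root of unity, so only $N$-th powers occur. In the variables $x,y$, the determinant is supported in $N$ times the polygon of $P_\zeta$. A vertex term $c\,x^ay^b$ contributes $c^NX^aY^b\det(\mathsf C^a\mathsf D^b)$ at the corresponding vertex, and $\det\mathsf C=\det\mathsf D=1$ because $N$ is odd.
\end{proof}

Let $H\ne0$ be an element of $\C[W_1,\dots,W_r,X^{\pm1},Y]$, and let $\bU\in\C^r$. Expand $H$ in powers of $W_1-U_1,\dots,W_r-U_r$. We denote by $H_\bU(X,Y)$ the first non-zero coefficient in lexicographic order. Thus $H_\bU\ne0$, and its degrees are bounded independently of $\bU$.

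\begin{theo}\label{thm:rigid}
Let $F\in\C((q))[[x]]$ be a non-zero series of type $\C(q)^\times$. Let $u_1,\dots,u_r$ be the list of the parameters of all the multisums in an expression of $F$. Then there is a non-zero $H\in\C[W_1,\dots,W_r,X^{\pm1},Y]$ with the following property.

Let $P$ be an operator with $PF=0$. For every sufficiently large prime $N$ and every primitive $N$-th root of unity $\zeta$, if $\Nm_\zeta P$ is irreducible in $\C[X^{\pm1},Y^{\pm1}]$, then it divides $H_\bU$, where
\[\bU=\big(u_1(\zeta)^N,\dots,u_r(\zeta)^N\big).\]
\end{theo}

\begin{ex}
The Rogers--Ramanujan series is annihilated by $P=1-y-qxy^2$, with $m=1$. Its norm is $1-Y-XY^2$ for all $N$ and all $\zeta$.
\end{ex}

\section{Applications to minimal difference conditions}\label{sec:appl}

\subsection{Case of differences in a semigroup}
We prove Theorem \ref{thm:1}. Choose $m\in G$, and let $\ep(c,d)$ be the least element of $G$ congruent to $c-d$ modulo $m$. As $G$ is closed under addition, \eqref{eq:energy} holds and $\I_G=\I_\ep$. So $\I_G$ is a linked partition ideal.

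The last part and the differences of a flat partition can be chosen independently. The possible differences are generated by $A(z)=(1-z^m)\sum_{g\in G}z^g$. Hence
\[f_n(q)=(q^n+q^{2n}+\dots+q^{mn})\prod_{j=1}^{n-1}A(q^j),\]
and Proposition \ref{prop:flat} gives
\begin{equation}\label{eq:FG}
F_{\I_G}(x)=1+\sum_{n\ge1}\frac{x^nq^n}{(q;q)_n}\prod_{j=1}^{n-1}p_G(q^j).
\end{equation}
Write $p_G(z)=z^d\prod_j(1-\alpha_jz)$ with $\alpha_j\ne0$, and note that $p_G(1)=1$.

Suppose that all the $\alpha_j$ are roots of unity. Since $p_G$ has integer coefficients, $p_G(z)=z^d\prod_e(1-z^e)^{k_e}$ for some integers $k_e$. Then
\[F_{\I_G}(x)=1+\frac{xq}{1-q}\sum_{n\ge0}\frac{x^nq^{n+dn(n+1)/2}}{(q^2;q)_n}\prod_e(q^e;q^e)_n^{k_e},\]
which is of type $\{\pm1\}$ by Lemma \ref{lem:euler}.

Conversely, suppose that $F_{\I_G}$ is of type $\{\pm1\}$. Let $y$ be the substitution $x\mapsto qx$. By \eqref{eq:FG} and $p_G(1)=1$, the series is annihilated by
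\[P=1-y-qx\,p_G(y).\]
The matrix of $P_\zeta$ has one diagonal and one cyclic off-diagonal, so
\[\Nm_\zeta P=1-Y-X\prod_{k=0}^{N-1}p_G(\zeta^ky)=1-Y-XY^d\prod_j(1-\alpha_j^NY).\]
No $\alpha_j$ equals $1$, so $\alpha_j^N\ne1$ for all large primes $N$. The norm is then of degree one in $X$ with coprime coefficients, hence irreducible. Since $u_i=\pm1$ and $N$ is odd, the point $\bU$ depends on neither $N$ nor $\zeta$. By Theorem \ref{thm:rigid}, all these norms divide one fixed non-zero polynomial, so only finitely many of them are distinct. Therefore each $\alpha_j^N$ takes finitely many values as $N$ runs through the primes, and $\alpha_j$ is a root of unity. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
The polynomial $1-z^2+z^3$ has a root in $(-1,0)$, which gives the counterexample. Each of the $2^f$ sets $G$ is closed under addition and is determined by $p_G$, which has degree at most $2f+1$. By Boyd and Montgomery \cite{BM90}, there are $e^{O(\sqrt f)}$ products of cyclotomic polynomials of degree at most $2f+1$.
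\end{proof}

The same condition on the polynomial of the monoid $G\cup\{0\}$ defines the cyclotomic numerical semigroups of \cite{CGM16}.

\subsection{Case of two colors}
We prove Theorem \ref{thm:2}. The set in question is $\I_\ep$ for $m=2$ and $\ep(c,d)=2+c-d$, that is, for the energy matrix
\[\begin{pmatrix}2&1\\3&2\end{pmatrix}.\]
The flat partition with word $c_1\cdots c_n$ has size $n(n-1)+c_1+\dots+c_n$. So $f_n(q)=q^{n(n-1)}(q+q^2)^n$. If $y$ is the substitution $x\mapsto q^2x$, the generating function is annihilated by $P=1-y-(q+q^2)xy$. By Lemma \ref{lem:norm},
\[\Nm_\zeta P=1-Y-(1+\zeta)^NXY,\]
and this polynomial is irreducible.

Suppose that the generating function is of type $\C^\times$. Then $\bU$ depends on $N$ but not on $\zeta$. For $\zeta=e^{2\pi ik/N}$ we have $|1+\zeta|=2|\cos(\pi k/N)|$, which takes $(N-1)/2$ distinct values. By Theorem \ref{thm:rigid}, the polynomial $H_\bU$ has at least $(N-1)/2$ non-associate irreducible factors. This is impossible for large $N$, since its degrees are bounded. \qed

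\section{Proof of Theorem \ref{thm:rigid}}\label{sec:proof}

We first attach a new variable to each summation index. The resulting series satisfy simple equations which can be reduced at $q=\zeta$. We then remove the new variables.

\subsection{The generic series}
Write $F=\sum_kc_kF_k$, where $c_k\in\C(q)[x^{\pm1}]$ and the $F_k$ are multisums.  Number all their summation indices from $1$ to $r$, and let $I_k$ be the set of those belonging to $F_k$. Let $\F_k$ be obtained from $F_k$ by multiplying its general term by $\prod_{i\in I_k}v_i^{n_i}$, and put $\G=\sum_kc_k\F_k$.

These series lie in the domain $\C(q)[x^{\pm1}][[v_1,\dots,v_r]]$. Its field of fractions contains $K=\C(q,x,\bv)$. It carries the commuting automorphisms $y$ and $y_i:v_i\mapsto qv_i$.

Fix $k$, and let all vectors be indexed by $I_k$. For the multisum $F_k$, write $L(\bn)=\ell\cdot\bn$, and let $M$ be the Hessian matrix of $Q$, which has integer entries. Put $w_i=u_iv_ix^{\ell_i}$. For every vector $\ba$ with entries in $\N$,
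\begin{equation}\label{eq:contig}
y\F_k=\by^{m\ell}\F_k,\qquad\mathbf w^\ba\F_k=R_\ba(\by)\F_k,
\end{equation}
where
\[R_\ba(\by)=q^{Q(-\ba)-Q(0)}\,\by^{-M\ba}\prod_{i\in I_k}\prod_{j=0}^{a_i-1}\big(1-q^{-A_ij}y_i^{A_i}\big).\]
To check \eqref{eq:contig}, compare the coefficients of $\bv^\bn$, on which $y_i$ acts as $q^{n_i}$. There is no boundary term, because the double product vanishes as soon as $n_i<a_i$ for some $i$.

Consider the Laurent polynomials
\[\rho_i(\mathbf Y)=(1-Y_i^{A_i})\prod_{j\in I_k}Y_j^{-M_{ij}}\quad(i\in I_k),\qquad\text{and}\qquad\mathbf Y^{m\ell}.\]
They are $|I_k|+1$ functions of $|I_k|$ variables. So there is a non-zero polynomial $H^{(k)}$ with $H^{(k)}\big((\rho_i)_{i\in I_k},\mathbf Y^{m\ell}\big)=0$. We define
\[H=\prod_kH^{(k)}\big((W_iX^{\ell_i})_{i\in I_k},Y\big).\]

\subsection{A finitely generated lattice}
Let $\Oo$ be the localization of $\C[q,x,\bv]$ at the prime ideal $(q-\zeta)$. It is a discrete valuation ring, stable under $y^{\pm1}$ and the $y_i^{\pm1}$. A given non-zero element of $K$ is a unit of $\Oo$ for all but finitely many $\zeta$. We shall exclude finitely many $\zeta$ several times, which amounts to taking $N$ large. In particular, we assume that the $u_i$ are units, that the $c_k$ lie in $\Oo$, and that $N$ divides no $A_i$. Put
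\[\Ll=\sum_k\sum_{\ba\in\Z^{I_k}}\Oo\,\by^\ba\F_k.\]
This module contains $\G$, and by \eqref{eq:contig} it is stable under $y^{\pm1}$ and the $y_i^{\pm1}$.

\begin{lem}\label{lem:fg}
For $N$ large, $\Ll$ is a finitely generated $\Oo$-module.
\end{lem}

\begin{proof}
We use the counting argument of \cite{WZ92}. Fix $k$ and $j\in I_k$, and put $s=|I_k|$. For $0\le a_i,b\le d$ we have $y_j^b\mathbf w^\ba\F_k=y_j^bR_\ba(\by)\F_k$. These $(d+1)^{s+1}$ Laurent polynomials $y_j^bR_\ba$ lie in a $\C(q)$-vector space of dimension $O(d^s)$. For large $d$ they are linearly dependent. This yields a relation
\[\big(p_0+p_1y_j+\dots+p_ey_j^e\big)\F_k=0,\]
with $p_0,\dots,p_e\in K$ independent of $\zeta$. After a shift we may assume that $p_0p_e\neq0$.

For large $N$, all the $p_i$ lie in $\Oo$, and $p_0$ and $p_e$ are units. The same holds for their images under any $\by^\ba$. Applying $\by^\ba$ to the relation therefore allows us to bring the exponent of $y_j$ into $[0,e-1]$ without changing the other exponents. We do this for each $j$.
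\end{proof}

The proof also shows that the elements $y^n\G$ span a finite-dimensional space over $K$. Let $P^\sharp\ne0$ be an element of $K\langle y\rangle$ of least degree in $y$ such that $P^\sharp\G=0$. We take its coefficients in $\C[q,x,\bv]$. It does not depend on $\zeta$.

\subsection{Reduction at a root of unity}
Define
\[Z=H\big(u_1^Nv_1^N,\dots,u_r^Nv_r^N,x^N,y^N\big)\in\Oo\langle y\rangle,\]
with the powers of $y$ written on the right.

\begin{lem}\label{lem:Z}
We have $Z\Ll\subset(q-\zeta)\Ll$.
\end{lem}

\begin{proof}
Modulo $q-\zeta$, the elements $x^N$, $v_i^N$, $y^N$ and $y_i^N$ are central in the ring generated by $\Oo$, $y^{\pm1}$ and the $y_i^{\pm1}$. So it is enough to show that the $k$-th factor of $Z$ kills the class of $\F_k$ in $\Ll/(q-\zeta)\Ll$.

The polynomial $2Q$ has integer coefficients and $N$ is odd. Hence $N$ divides $Q(-N\bb)-Q(0)$ for every $\bb$ with entries in $\N$. Moreover $\prod_{j=0}^{N-1}(1-\zeta^{-A_ij}y_i^{A_i})=1-y_i^{NA_i}$. Therefore
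\[R_{N\bb}(\by)\equiv\prod_{i\in I_k}\rho_i(\by^N)^{b_i}\pmod{q-\zeta}.\]
By \eqref{eq:contig}, the $k$-th factor of $Z$ acts on the class of $\F_k$ as $H^{(k)}\big((\rho_i(\by^N))_{i\in I_k},\by^{Nm\ell}\big)$, which is zero.
\end{proof}

\begin{prop}\label{prop:divide}
For $N$ large, there are an integer $e\ge1$, a non-zero polynomial $c(x,\bv)$ and an element $B$ of the skew polynomial ring $\C[x^{\pm1},\bv]\langle y\rangle$ such that
\begin{equation}\label{eq:divide}
c\,Z_\zeta^{\,e}=B\,P^\sharp_\zeta.
\end{equation}
\end{prop}

\begin{proof}
Put $\Ll'=\Oo\langle y\rangle\G\subset\Ll$. By Lemma \ref{lem:fg} and the Artin--Rees lemma, there is an $e$ such that $\Ll'\cap(q-\zeta)^e\Ll\subset(q-\zeta)\Ll'$. Lemma \ref{lem:Z} then gives $Z^e\G\in(q-\zeta)\Ll'$. In other words, $Z^e-(q-\zeta)E$ kills $\G$ for some $E\in\Oo\langle y\rangle$.

For large $N$, the leading coefficient of $P^\sharp$ is a unit of $\Oo$. So we can divide $Z^e-(q-\zeta)E$ on the right by $P^\sharp$ inside $\Oo\langle y\rangle$. The remainder kills $\G$, and it vanishes by the minimality of $P^\sharp$. It remains to set $q=\zeta$ and to clear denominators on the left.
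\end{proof}

\subsection{Return to the series $F$}
The variables $v_i$ commute with $x$ and $y$. Given a non-zero polynomial $T$ in $\bv$ whose coefficients are operators, expand it in powers of $v_1-1,\dots,v_r-1$. We denote by $T^\flat$ its first non-zero coefficient in lexicographic order. The map $T\mapsto T^\flat$ is multiplicative, both for generic $q$ and at $q=\zeta$, since the ring of operators is a domain in both cases. Put $P^\flat=(P^\sharp)^\flat$.

We claim that $P^\flat F=0$. Write $\G=\sum_{n\in\Z}g_n(\bv)x^n$. By the convergence of the multisums, the coefficients of each power series $g_n$ tend to zero in $\C((q))$. So the variables $v_i$ may be set equal to $1$ one after another, and this turns $\G$ into $F$. Divide $P^\sharp$ by the largest possible power of $v_1-1$. The quotient still kills $\G$, because $v_1-1$ is an invertible power series. Now set $v_1=1$, and repeat with $v_2,\dots,v_r$. This proves the claim.

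For large $N$ we have $P^\flat_\zeta\ne0$, and then $(P^\sharp_\zeta)^\flat=P^\flat_\zeta$. Next, $U_iv_i^N-U_i$ equals $NU_i(v_i-1)$ up to higher powers of $v_i-1$. So $(Z_\zeta)^\flat$ is a non-zero constant times $H_\bU(x^N,y^N)$. Applying $\flat$ to \eqref{eq:divide} and taking norms, we find that
\begin{equation}\label{eq:normdiv}
\Nm_\zeta P^\flat\quad\text{divides}\quad H_\bU^{eN}\quad\text{in }\C(X)[Y^{\pm1}].
\end{equation}

Finally, let $P_0$ generate the annihilator of $F$ in the Euclidean ring $\C(q,x)\langle y\rangle$, and take its coefficients to be polynomials. It has positive degree in $y$ because $F\ne0$. Its constant term is non-zero, since otherwise $y^{-1}P_0$ would be an annihilator of lower degree. By Lemma \ref{lem:norm}, for large $N$ the norm $\Nm_\zeta P_0$ is not a unit of $\C(X)[Y^{\pm1}]$.

After multiplication on the left by non-zero polynomials in $q$ and $x$, both $P$ and $P^\flat$ become left multiples of $P_0$ in the ring of operators. So for large $N$, the norm $\Nm_\zeta P_0$ divides both $\Nm_\zeta P$ and $\Nm_\zeta P^\flat$ in $\C(X)[Y^{\pm1}]$. If $\Nm_\zeta P$ is irreducible, it is therefore an associate of $\Nm_\zeta P_0$ in that ring. By \eqref{eq:normdiv} and Gauss's lemma, it divides $H_\bU$ in $\C[X^{\pm1},Y^{\pm1}]$. \qed

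\section{Parts of higher degree: proof of Theorem \ref{thm:3}}\label{sec:higher}

In the language of \cite{K20}, we may regard a non-empty block of an element of $\mathcal K$ as a single part of degree $1$, $2$, $3$ or $4$. Its color is its pattern, and the spans give the minimal differences. If we also list the empty blocks which are not imposed by a span, with the ground color $\emptyset$, the differences become exact and the partition is flat.

\subsection{The operator and its norm}
Deleting a part from a pattern in \eqref{eq:patterns} gives a pattern whose span is no larger. So $\mathcal K$ is a partition ideal, and it is linked by construction. Let $y$ be the substitution $x\mapsto q^{25}x$, and put
\[t=q^{13}x,\qquad S=q^{-12}+q^{-11}+\dots+q^{12}.\]
Sorting the partitions by their first pattern shows that $F_{\mathcal K}$ is annihilated by
\[P=-1+y+Sty+13\,t^2y^2+t^3y^3+t^4y^3.\]
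The Newton polygon has vertices $(0,0)$, $(4,3)$, $(3,3)$, $(0,1)$. Its only other lattice points are $(1,1)$ and $(2,2)$. By Lemma \ref{lem:norm},
\begin{equation}\label{eq:NK}
\Nm_\zeta P=-1+Y+\Delta'XY+\Delta X^2Y^2+X^3Y^3+X^4Y^3
\end{equation}
for some numbers $\Delta'=\Delta'(\zeta)$ and $\Delta=\Delta(\zeta)$.

The edge vectors $(4,3)$, $(-1,0)$, $(-3,-2)$, $(0,-1)$ are primitive, and no non-empty proper subfamily has sum zero. So the polygon is not a non-trivial Minkowski sum of lattice polygons. Hence every polynomial of the form \eqref{eq:NK} is irreducible.

\subsection{The growth of $\Delta$}
The function $\Pi$ below is known in physics as a quantum period. For its relation with spectral determinants at roots of unity, see \cite{HKT16}.

\begin{lem}\label{lem:period}
There is a $2\pi$-periodic function $\Pi$ of class $C^\infty$ such that, as $N\to\infty$,
\[\Delta(\zeta)=e^{N\Pi(\theta)}(1+o(1)),\]
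uniformly in the primitive $N$-th root of unity $\zeta=e^{i\theta}$. The Fourier coefficients of $\Pi$ do not decay exponentially.
\end{lem}

\begin{proof}
Allowing negative powers of $y$, write $P=13\,t^2y^2(1-T/13)$. Then $T$ is a sum of monomials $(-1)^bq^nt^ay^b$. There are $25$ of them with $(a,b)=(-1,-1)$, and one for each of
\[(a,b)=(-2,-2),\ (-2,-1),\ (1,1),\ (2,1).\]
For $|q|=1$, $|t|=1/5$ and $|y|=25$, the sum of their absolute values is
\[\sigma=5+\tfrac1{25}+1+5+1<13.\]
Let $T_k(q)$ be the constant term of $T^k$ with respect to $t$ and $y$. In a product contributing to $T_k$ the exponents $b$ add up to zero, so its sign is positive. Thus $T_k\in\N[q^{\pm1}]$. Moreover $T_k(1)\le\sigma^k$, and the exponents of $q$ in $T_k$ are $O(k^2)$. Therefore
\[\Pi(\theta)=\log13-\sum_{k\ge1}\frac{T_k(e^{i\theta})}{k\,13^k}\]
is of class $C^\infty$.

Now substitute the unitary matrices $\mathsf C$ and $\mathsf D$, with $|t|=1/5$ and $|y|=25$. The matrix of $T$ has operator norm at most $\sigma$. The trace of $\mathsf C^a\mathsf D^b$ vanishes unless $N$ divides both $a$ and $b$. Hence the matrix of $T^k$ has trace $NT_k(\zeta)$ when $2k<N$. Expanding $\log\det(1-T/13)$, we get
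\[\frac{\Nm_\zeta P}{X^2Y^2}=\exp\Big(N\Pi(\theta)+O\big(N(\sigma/13)^{N/2}\big)\Big)\]
uniformly on this torus. The average of the left-hand side over the torus is $\Delta(\zeta)$, which proves the first claim.

For the second claim, take in $T^{4j}$ a product of $j$ factors with exponent $(2,1)$, then $j$ with $(1,1)$, then $j$ with $(-2,-1)$, and then $j$ equal factors with $(-1,-1)$. The monomials $t^2y$ and $ty$ commute up to a factor $q^{\pm25}$. So this product is $q^{\nu_j}$ with $|\nu_j|=25j^2+O(j)$. All the $T_k$ have non-negative coefficients, so no cancellation occurs. For large $j$, the Fourier coefficient of $\Pi$ at frequency $\nu_j$ has absolute value at least $(4j)^{-1}13^{-4j}$. This is not exponentially small in $|\nu_j|$.
\end{proof}

\subsection{The contradiction}
Suppose that $F_{\mathcal K}$ is of type $\C(q)^\times$. Factor the parameters as
\[u_i=c_i\,q^{e_i}\prod_{j=1}^s(q-\gamma_j)^{a_{ij}},\]
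with $c_i\in\C^\times$ and with the $\gamma_j$ distinct and non-zero. Put $\beta_j(\zeta)=(\zeta-\gamma_j)^N$. Then $U_i=c_i^N\prod_j\beta_j(\zeta)^{a_{ij}}$.

\begin{lem}\label{lem:relation}
There is an integer $D$ with the following property. For each large prime $N$, some non-zero polynomial of degree at most $D$ vanishes at $\big(\beta_1(\zeta),\dots,\beta_s(\zeta),\Delta(\zeta)\big)$ for all primitive $N$-th roots of unity $\zeta$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points $(\kappa,\beta,\Delta)\in(\C^\times)^r\times(\C^\times)^s\times\C$ such that, for some $\Delta'$, the polynomial \eqref{eq:NK} divides $H_\bU$ with $U_i=\kappa_i\prod_j\beta_j^{a_{ij}}$. By Chevalley's theorem, $\Sigma$ is a finite union of sets of the form $\{g_1=\dots=g_p=0,\ g_0\ne0\}$. Since $H_\bU\ne0$, only finitely many $\Delta$ occur for given $\kappa$ and $\beta$.

Fix $\kappa$, and consider one of these sets whose slice at $\kappa$ is not empty. The slice is not Zariski open, by the finiteness just noted. So some $g_l(\kappa,\cdot,\cdot)$ with $l\ge1$ is a non-zero polynomial. The product of these polynomials vanishes on the slice of $\Sigma$, and its degree is bounded independently of $\kappa$. We conclude by Theorem \ref{thm:rigid}, with $\kappa_i=c_i^N$.
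\end{proof}

Fix $\theta$ with $e^{i\theta}\notin\{1,\gamma_1,\dots,\gamma_s\}$. For $\mu=(a_1,\dots,a_s,b)\in\{0,\dots,D\}^{s+1}$, define in a neighborhood of $\theta$
\[\phi_\mu(\tau)=b\,\Pi(\tau)+\sum_ja_j\log(e^{i\tau}-\gamma_j).\]
Choose integers $k_N$ with $2\pi k_N/N\to\theta$. For $0\le l<(D+1)^{s+1}$, put $\tau_l=2\pi(k_N+l)/N$ and $\zeta_l=e^{i\tau_l}$. For large $N$, these are primitive $N$-th roots of unity. By Lemma \ref{lem:relation}, the square matrix
\[\Big(\Delta(\zeta_l)^b\prod_j\beta_j(\zeta_l)^{a_j}\Big)_{l,\mu}\]
is singular. Divide its column $\mu$ by $e^{N\phi_\mu(\tau_0)}$. By Lemma \ref{lem:period}, the matrix then tends to the Vandermonde matrix $\big(e^{2\pi l\phi_\mu'(\theta)}\big)_{l,\mu}$, which is therefore singular too. So $\phi'_\mu(\theta)-\phi'_{\mu'}(\theta)\in i\Z$ for some $\mu\ne\mu'$. This means that
\begin{equation}\label{eq:rational}
b\,\Pi'(\theta)+i\sum_j\frac{a_je^{i\theta}}{e^{i\theta}-\gamma_j}=in
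\end{equation}
for some integer $n$ and some non-zero $(a_1,\dots,a_s,b)\in\{-D,\dots,D\}^{s+1}$.

On a compact arc avoiding $1$ and the $\gamma_j$, the integer $n$ is bounded, so only finitely many equations \eqref{eq:rational} occur. Those with $b=0$ have finitely many solutions, because the $\gamma_j$ are distinct and non-zero. Thus, outside a finite set, $\Pi'(\theta)$ is the value of one of finitely many rational functions of $e^{i\theta}$. Two distinct rational functions agree at finitely many points. By continuity, $\Pi'$ is piecewise rational on the arc.

Since $\Pi'$ is of class $C^\infty$, the rational functions on the two sides of a junction have the same Taylor series there, so they coincide. Hence $\Pi'$ is given by a single rational function between any two consecutive excluded points, and the same argument applies at the excluded points themselves. Therefore $\Pi'$ is a rational function of $e^{i\theta}$ with no pole on the unit circle. The Fourier coefficients of $\Pi$ then decay exponentially, contrary to Lemma \ref{lem:period}. \qed

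\section{Closing remarks}\label{sec:closing}

Two questions are left open by these results.

First, Theorem \ref{thm:1} is a classification within one family only. For an arbitrary linked partition ideal, Section \ref{sec:proof} gives a necessary condition: if the generating function is of type $\{\pm1\}$, the norms of its minimal operator have only finitely many irreducible factors involving $Y$. We do not know how far this condition is from being sufficient. It would be interesting to find all the energies \eqref{eq:energy} which satisfy it, since they are natural candidates for new identities of the Rogers--Ramanujan type.

Second, our method needs the variable $x$, as does Conjecture \ref{conj}. It says nothing about multisum formulas for the one-variable series $F_\I(1)$.

\end{document}
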